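\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{conj}{Conjecture}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Are induced doubling and tripling minimized by equal summands?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The induced doubling and tripling of a finite set $U\subset\Z^d$ are
$$
\alpha(U)=\inf_{A,B\supset U}\frac{|A+B|}{\sqrt{|A||B|}},\qquad
\beta(U)=\inf_{A,B}\frac{|A+B+U|}{\sqrt{|A||B|}}.
$$
The doubling-tripling conjecture of Matolcsi, Ruzsa, Shakan and Zhelezov says that neither infimum changes if one requires $|A|=|B|$, or even $A=B$. We disprove it for both quantities. The requirement $|A|=|B|$ can increase either of them by an arbitrarily large factor, and the requirement $A=B$ can increase the tripling by a power. We also settle the linear matroid conjecture of the same authors, which says that $\beta$ is monotone with respect to affine dependence: it holds in the plane and fails in every higher dimension.
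\end{abstract}

\section{Introduction}

All subsets of $\Z^d$ in this note are finite, and they are nonempty unless they arise as level sets or fibers. We write $|A|$ for the cardinality of $A$, $\dim A$ for the dimension of its affine hull, and $mA=A+\cdots+A$ for its $m$-fold sumset. Matolcsi, Ruzsa, Shakan and Zhelezov \cite{MRSZ} attached to a set $U\subset\Z^d$ its \emph{induced doubling} and \emph{induced tripling},
\begin{equation}\label{def}
\alpha(U)=\inf_{A,B\supset U}\frac{|A+B|}{\sqrt{|A||B|}},\qquad
\beta(U)=\inf_{A,B}\frac{|A+B+U|}{\sqrt{|A||B|}},
\end{equation}
where $A,B\subset\Z^d$. The same infima are denoted by $\alpha'(U),\beta'(U)$ when restricted to pairs with $|A|=|B|$, and by $\alpha''(U),\beta''(U)$ when restricted to pairs with $A=B$.

These numbers measure how much growth the presence of $U$ forces on a sumset. Freiman's lemma \cite{Fre} is a statement of this kind about simplices, and Green and Tao \cite{GT} proved that $\alpha''(\{0,1\}^d)\ge2^{d/2}$. The main theorem of \cite{MRSZ} gives $\beta(U)=|U|$ for a class of sets that includes all subsets of $\{0,1\}^d$. It is a key ingredient in the proof by P\'alv\"olgyi and Zhelezov \cite{PZ} of the Bourgain--Chang sum-product theorem. It is also shown in \cite{MRSZ} that
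\begin{equation}\label{known}
\alpha\le\beta\le\alpha^2,\qquad \alpha\le\alpha'\le\alpha''\le\alpha^2,\qquad \beta\le\beta'\le\beta''\le\beta^2,
\end{equation}
and that $\dim U+1\le\beta(U)\le\min\{|U|,2^{\dim U}\}$. The six quantities were expected to reduce to two.

\begin{conj}[Doubling-tripling conjecture, {\cite[Conjecture 3.1]{MRSZ}}]\label{dt}
Every finite set $U$ satisfies
$$\alpha(U)=\alpha'(U)=\alpha''(U)\le\beta(U)=\beta'(U)=\beta''(U)\le\alpha(U)^2.$$
\end{conj}

As far as we know, \eqref{known} was the best available comparison, and no set violating any of the equalities was known. We show that both equalities between triplings fail, by unbounded factors.

\begin{thm}\label{thm:beta}
The ratio $\beta'(U)/\beta(U)$ is unbounded. Moreover, there are a constant $c>0$ and sets $U_r$ such that $\beta'(U_r)\to\infty$ and
$$\beta''(U_r)\ge\beta'(U_r)^{1+c}.$$
\end{thm}

The part of the conjecture about doublings is false as well.

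\begin{thm}\label{thm:alpha}
The ratio $\alpha'(U)/\alpha(U)$, and hence also $\alpha''(U)/\alpha(U)$, is unbounded.
\end{thm}

A second conjecture from the same paper concerns the information about $U$ on which the tripling depends.

\begin{conj}[Linear matroid conjecture, {\cite[Conjecture 2.10]{MRSZ}}]\label{mat}
Let $\varphi:U\to V$ be a bijection between finite sets such that $\dim\varphi(U')\le\dim U'$ for every $U'\subset U$. Then $\beta(V)\le\beta(U)$.
\end{conj}

Here we can say exactly in which dimensions the statement holds.

\begin{thm}\label{thm:mat}
Conjecture \ref{mat} is true for subsets of $\Z^d$ with $\dim V\le2$, and false in $\Z^d$ for every $d\ge3$. In fact, for every $d\ge3$ there are projectively equivalent sets $U,V\subset\Z^d$ with
$$\beta(U)=2d,\qquad\beta(V)=2^d.$$
\end{thm}

The reason that unequal summands can do better is the following. Let $\Delta$ be the vertex set of a simplex of high dimension $s$. A sumset $A+B+m\Delta$ can be much smaller than $|m\Delta|\sqrt{|A||B|}$ only if $A$ or $B$ has large dimension. If $|A|=|B|$, large dimension forces $A+B$ itself to be large. We make this expensive by adjoining to $m\Delta$ many independent points in a complementary subspace. The pair $A=\{0\}$, $B=\Delta$ has large dimension too, but it pays only a factor of order $\sqrt s$.

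Both ingredients have been used before to produce irregular sumsets. For discrete simplices see \cite{HRY}. For unions of pieces lying in independent directions see \cite{Ruz09} and, in the setting of volumes, \cite{FMMZ}.

The next three sections prove the three theorems in turn, and the last one lists some consequences and the questions that remain. Numbered statements of \cite{MRSZ} refer to the arXiv version.

\section{The behavior of the triplings}\label{sec:beta}

This section contains the proof of Theorem \ref{thm:beta}. We use three known results.

\begin{itemize}
\item[(I)] (\cite[Theorem 2.7]{MRSZ}; see also \cite{GMRSZ}.) Suppose that $V\subset v_0+\{0,v_1\}+\cdots+\{0,v_r\}$, where $v_1,\dots,v_r$ are linearly independent. Then $|A+B+V|\ge|V|\sqrt{|A||B|}$ for all $A,B$.
\item[(II)] (Ruzsa \cite[Corollary 1.1]{Ruz94}.) If $A,B$ are finite subsets of a real vector space, $|A|\ge|B|$ and $\dim(A+B)=t$, then $|A+B|\ge|A|+t|B|-t(t+1)/2$.
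\item[(III)] (Petridis \cite{Pet}.) If $|A+B|\le K|A|$, there is a nonempty $X\subset A$ such that $|X+B+C|\le K|X+C|$ for every $C$. In particular $|X+B|\le K|X|$ and $|X+2B|\le K^2|X|$.
\end{itemize}

Fix a positive integer $t$. We call a set \emph{thin} if its dimension is less than $t$, and \emph{thick} otherwise. For $s\le d$ and $m\ge2$ put
$$\Delta=\{0,e_1,\dots,e_s\}\subset\Z^d,\qquad b=|m\Delta|=\binom{s+m}{m}\ge\Big(\frac sm\Big)^m.$$
Thus $m\Delta$ consists of the points of $\Z_{\ge0}^s$ with coordinate sum at most $m$. Our first lemma says that thin sets overlap very little when they are added to it.

\begin{lem}\label{lem:thin}
If $A,B\subset\Z^d$ are thin, then
\begin{align}
|A+m\Delta|&\ge\Big(1-\frac{tm}{s}\Big)\,b\,|A|,\label{thin1}\\
|A+B+m\Delta|&\ge\Big(1-\frac{2tm^2}{s^2}\Big)\,b\,\sqrt{|A||B|}.\label{thin2}
\end{align}
\end{lem}

\begin{proof}
For $j\in\{1,2\}$ and each coordinate $i$, the number of $u\in m\Delta$ with $u_i\ge j$ is at most $|(m-j)\Delta|\le b(m/s)^j$.

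Since $A$ is thin, there is a set $I$ of fewer than $t$ coordinates such that the coordinate projection $\pi_I$ is injective on $A$. The translates $A+u$, for $u\in m\Delta$ with $\pi_I(u)=0$, are pairwise disjoint. There are at least $(1-tm/s)b$ of them, which gives \eqref{thin1}.

Now choose $I$ with $|I|\le2t$ such that $\pi=\pi_I$ is injective on $A$ and on $B$. For $y\in\{0,1\}^I$ let $w(y)=|m\Delta\cap\pi^{-1}(y)|$. Then $\sum_yw(y)\ge(1-2tm^2/s^2)b$. If $z\in\pi(A)+\pi(B)+y$, the fiber of $A+B+m\Delta$ over $z$ has at least $w(y)$ elements. Hence, by (I),
$$
|A+B+m\Delta|\ge\sum_{j\ge1}\big|\pi(A)+\pi(B)+\{w\ge j\}\big|
\ge\sum_{j\ge1}|\{w\ge j\}|\sqrt{|A||B|}=\sum_yw(y)\sqrt{|A||B|}.\qedhere
$$
\end{proof}

The second lemma deals with thick sets. The combination of (I) with Pl\"unnecke's inequality in its proof goes back to \cite{GT} and \cite{MRSZ}.

\begin{lem}\label{lem:thick}
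Suppose that $|A|\ge|B|$ and that $B$ is thick. Then
\begin{equation}\label{thick1}
|A+B|\ge\tfrac12\,t^{2/3}\sqrt{|A||B|}.
\end{equation}
If $P=\{0,p_1,\dots,p_{3n}\}$, where the $p_i$ are linearly independent and $n\ge t^2$, then
\begin{equation}\label{thick2}
|A+B+P|\ge\tfrac12\,n\,t^{2/3}\sqrt{|A||B|}.
\end{equation}
\end{lem}

\begin{proof}
Put $R=\sqrt{|A|/|B|}\ge1$, and for any set $Z$ write $\tau_Z=|A+B+Z|/\sqrt{|A||B|}$.

A generic linear map onto $\R^t$ is injective on $A+B$ and sends $B$ to a $t$-dimensional set. Since $|B|\ge t+1$, (II) gives $|A+B|\ge t|B|/2$. In other words,
\begin{equation}\label{ruz}
\tau_{\{0\}}\ge\frac{t}{2R}.
\end{equation}
Next apply (III) to $A$ and $B+Z$, with $K=\tau_Z/R$. We obtain $X\subset A$ with
$$K^2|X|\ge|X+B+(B+2Z)|\ge\beta(B+2Z)\sqrt{|X||B|}.$$
As $|X|\le|A|$, this gives the first of the following two inequalities. The second comes from exchanging the roles of $A$ and $B$:
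\begin{equation}\label{plu}
\tau_Z^2\ge\beta(B+2Z)\,R,\qquad \tau_Z^2\ge\beta(A+2Z)/R.
\end{equation}
For $Z=\{0\}$ we get $\tau_{\{0\}}^2\ge tR$, because $\beta(B)\ge\dim B+1$. Multiplying by \eqref{ruz} gives $\tau_{\{0\}}^3\ge t^2/2$, and \eqref{thick1} follows.

For \eqref{thick2}, we first claim that every set $F$ satisfies
\begin{equation}\label{three}
\beta(F+2P)\ge n^2\min\{\dim F,n\}.
\end{equation}
Let $j=\min\{\dim F,n\}$ and take affinely independent points $f_0,\dots,f_j\in F$. After renumbering the $p_i$, the vectors $f_1-f_0,\dots,f_j-f_0,p_1,\dots,p_{2n}$ are linearly independent. Then (I) applies to the subset
$$\{f_0,\dots,f_j\}+\{0,p_1,\dots,p_n\}+\{0,p_{n+1},\dots,p_{2n}\}$$
of $F+2P$, which has $(j+1)(n+1)^2$ elements. This proves \eqref{three}. Together with \eqref{plu} it gives
\begin{equation}\label{up}
\tau_P^2\ge n^2tR.
\end{equation}

We also have
\begin{equation}\label{down}
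\tau_P\ge\frac{nt}{2R}.
\end{equation}
Indeed, if $A$ or $B$ has dimension at least $n$, then \eqref{plu} and \eqref{three} give $\tau_P^2\ge n^3/R\ge(nt/R)^2$. Otherwise $\dim(A+B)<2n$, so at least $n$ of the $p_i$ are linearly independent modulo the span of $(A+B)-(A+B)$. The corresponding translates of $A+B$ are disjoint. Hence $\tau_P\ge n\tau_{\{0\}}$, and \eqref{ruz} applies. The product of \eqref{up} and \eqref{down} is $\tau_P^3\ge n^3t^2/2$, which implies \eqref{thick2}.
\end{proof}

\noindent{\bf Proof of the first part of Theorem \ref{thm:beta}.}
Let $k\ge2$ be an integer, and choose
$$t=k^6,\qquad s=2k^7,\qquad m=k^4,\qquad n=\lceil b/k^4\rceil,\qquad d=s+3n.$$
Since $b\ge(2k^3)^{k^4}\ge4k^{16}$, we have $n\ge t^2$. Our set is
$$U=m\Delta\cup P\subset\Z^d,\qquad\text{where }P=\{0,e_{s+1},\dots,e_{s+3n}\}.$$

Here $2tm^2/s^2=1/2$ and $nt^{2/3}\ge b$. So \eqref{thin2} and \eqref{thick2} show that
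\begin{equation}\label{key}
|A+B+U|\ge\frac b2\sqrt{|A||B|}
\end{equation}
whenever $A$ and $B$ are both thin, and whenever $|A|\ge|B|$ and $B$ is thick. If $|A|=|B|$, one of these cases occurs, possibly after exchanging the two sets. Therefore $\beta'(U)\ge b/2$.

On the other hand, take $A=\{0\}$ and $B=\Delta$. We have $|(m+1)\Delta|=b\big(1+\frac{s}{m+1}\big)\le3k^3b$ and $3n+1\le4b/k^4$. Thus
\begin{equation}\label{upper}
\beta(U)\le\frac{|(m+1)\Delta|+(s+1)(3n+1)}{\sqrt{s+1}}
\le\Big(\frac3{\sqrt2}+4\sqrt3\Big)\frac b{\sqrt k}\le\frac{10\,b}{\sqrt k}.
\end{equation}
Hence $\beta'(U)/\beta(U)\ge\sqrt k/20$. \qed

\medskip

For the second part we pass to Cartesian powers of $U$, and this calls for weights. All functions below are nonnegative and finitely supported. Their \emph{max-convolution} is $(f\star g)(z)=\max_{x+y=z}f(x)g(y)$, and the \emph{level sets} of $f$ are the nonempty sets $\{f\ge a\}$ with $a>0$. The next lemma is the argument by which \cite[Section 8]{MRSZ} passes from sets to functions. We include it because we need to keep track of which sets are used.

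\begin{lem}\label{lem:level}
Suppose that $|F+G+Z|\ge\kappa\sqrt{|F||G|}$ for every level set $F$ of $f$ and every level set $G$ of $g$. Then $\|f\star g\star\one_Z\|_1\ge\kappa\|f\|_2\|g\|_2$.
\end{lem}

\begin{proof}
Let $h=f\star g\star\one_Z$, and for $u\in\R$ put
$$\phi(u)=e^{2u}|\{f\ge e^u\}|,\qquad\psi(u)=e^{2u}|\{g\ge e^u\}|,\qquad\chi(u)=e^{2u}|\{h\ge e^{2u}\}|.$$
Since $\{h\ge e^{u+v}\}\supset\{f\ge e^u\}+\{g\ge e^v\}+Z$, we have $\chi(\frac{u+v}2)\ge\kappa\sqrt{\phi(u)\psi(v)}$. The Pr\'ekopa--Leindler inequality \cite{Gar} gives $\int\chi\ge\kappa(\int\phi\int\psi)^{1/2}$. The three integrals equal $\frac12\|h\|_1$, $\frac12\|f\|_2^2$ and $\frac12\|g\|_2^2$, respectively.
\end{proof}

Given $f$, let $\theta$ be the largest $a>0$ for which $\{f\ge a\}$ is thick, with $\theta=0$ if there is no such $a$. Define
\begin{equation}\label{split}
f^{\rm thick}=\min\{f,\theta\},\qquad f^{\rm thin}=f\,\one_{\{f>\theta\}}.
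\end{equation}
All level sets of $f^{\rm thick}$ are thick, and all level sets of $f^{\rm thin}$ are thin. Both functions are at most $f$, and at each point one of them equals $f$.

\medskip

\noindent{\bf Proof of the second part of Theorem \ref{thm:beta}.}
Let $U\subset\Z^d$ be as above, and let $U^r\subset(\Z^d)^r$ be its Cartesian power. We show by induction on $r$ that every function $f$ on $(\Z^d)^r$ satisfies
\begin{equation}\label{tensor}
\|f\star f\star\one_{U^r}\|_1\ge(b/4)^r\|f\|_2^2.
\end{equation}
The case $r=0$ is trivial. For $r\ge1$ and $x\in(\Z^d)^{r-1}$, write $f_x=f(x,\cdot)$. Consider the function whose sections are the $f_x^{\rm thin}$ and the function whose sections are the $f_x^{\rm thick}$. One of the two, say $g$, has $\|g\|_2^2\ge\frac12\|f\|_2^2$. Put $\tilde g(x)=\|g_x\|_2$.

The level sets of the sections of $g$ are either all thin or all thick. So \eqref{key} and Lemma \ref{lem:level} give
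$$\|g_x\star g_{x'}\star\one_U\|_1\ge\frac b2\,\tilde g(x)\tilde g(x')\qquad\text{for all }x,x'.$$
If $z\in x+x'+U^{r-1}$, the section of $f\star f\star\one_{U^r}$ at $z$ is pointwise at least $g_x\star g_{x'}\star\one_U$. Take the best pair $x,x'$ for each $z$, sum over $z$, and apply the induction hypothesis to $\tilde g$. We get
$$
\|f\star f\star\one_{U^r}\|_1\ge\frac b2\,\|\tilde g\star\tilde g\star\one_{U^{r-1}}\|_1
\ge\frac b2\Big(\frac b4\Big)^{r-1}\|g\|_2^2\ge\Big(\frac b4\Big)^r\|f\|_2^2.
$$
This proves \eqref{tensor}. Taking $f=\one_A$, we obtain $\beta''(U^r)\ge(b/4)^r$.

Now fix $k=6400$, so that $\beta(U)\le b/8$ by \eqref{upper}, and let $U_r=U^{2r}$. For any $A$ and $B$, the sets $(A\times B)^r$ and $(B\times A)^r$ have the same size. Using them as summands gives
$$\beta'(U_r)\le\beta(U)^{2r}\le(b/8)^{2r}.$$
Hence $\beta''(U_r)\ge\beta'(U_r)^{1+c}$ with $c=\log2/\log(b/8)$. Finally, $\beta'(U_r)\ge\dim U_r+1\to\infty$. \qed

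\section{The behavior of the doublings}\label{sec:alpha}

We now prove Theorem \ref{thm:alpha}. The role of the independent points is taken over by a large box in $\Z^D$, which forces an extra factor $2^D$ on the sumset. Let $k\ge2$ be an integer, and this time choose
$$t=k^6,\qquad s=2k^7,\qquad m=k,\qquad\lambda=s/m=2k^6.$$
Let $\Delta\subset\Z^s$ and $b=|m\Delta|\ge\lambda^k$ be as before. Choose integers $D$ and $\ell$ such that
$$b/k^4\le2^D<2b/k^4,\qquad 2^\ell\ge b^2.$$
Write $[j]=\{0,1,\dots,j\}$ and $L=2^\ell-1$. Our set is
$$W=m\Delta\times[L]^D\subset\Z^s\times\Z^D.$$
The theorem follows from the two estimates
\begin{equation}\label{alphaest}
\alpha(W)\le\frac{9b}{\sqrt k},\qquad\alpha'(W)\ge\frac b6.
\end{equation}

\noindent{\bf The upper bound.}
Put $x=\lambda^{1/D}$. For a large integer $M$, let
$$A=W\cup\big(\{0\}\times[\lfloor xM\rfloor]^D\big),\qquad B=W\cup\big(\Delta\times[M]^D\big).$$
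Then $|A|\ge\lambda M^D$ and $|B|\ge(s+1)M^D$. The sumset $A+B$ is the union of $W+W$ and the three sets
$$\Delta\times[\lfloor xM\rfloor+M]^D,\qquad m\Delta\times[\lfloor xM\rfloor+L]^D,\qquad(m+1)\Delta\times[M+L]^D.$$
Since $m(m+1)\le s$, we have $|(m+1)\Delta|=b\big(1+\frac s{m+1}\big)\le\lambda b$. Letting $M\to\infty$, we find
$$
\alpha(W)\le\frac{(s+1)(1+x)^D+2\lambda b}{\sqrt{\lambda(s+1)}}
\le\sqrt{s+1}\;2^D\cosh^D\Big(\frac{\log\lambda}{2D}\Big)+\frac{2b}{\sqrt k}.
$$
Now $2^D\ge\lambda^{k-1}$ and $\log\lambda\le7(k-1)$, so
$$\cosh^D\Big(\frac{\log\lambda}{2D}\Big)\le\exp\Big(\frac{\log^2\lambda}{8D}\Big)\le2^{7/8}.$$
Therefore $\alpha(W)\le(4\sqrt3+2)b/\sqrt k$, which gives the first estimate in \eqref{alphaest}.

\medskip

\noindent{\bf The lower bound.}
Let $A,B\supset W$ with $|A|=|B|$, and put $K=|A+B|/|A|$. We may assume that $K\le b/4$. Because the sizes are equal, (III) applies in both directions. It gives $X\subset A$ and $Y\subset B$ such that, for every $C$,
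\begin{equation}\label{pet}
|X+B+C|\le K|X+C|,\qquad|Y+A+C|\le K|Y+C|.
\end{equation}

We first enlarge $X$ and $Y$ in the directions of the box. Let $Q_j=\{0\}\times[j]^D$ and
$$a_i=|X+Q_{2^i-1}|\,|Y+Q_{2^i-1}|,\qquad0\le i\le\ell.$$
Since $Q_L\subset A\cap B$, \eqref{pet} gives $a_\ell\le K^2a_0\le2^\ell a_0$. Hence $a_{i+1}\le2a_i$ for some $i<\ell$. For this $i$, put $j=2^i-1$, $X'=X+Q_j$ and $Y'=Y+Q_j$. The set $X'+Y'+Q_1$ is contained in both $X+B+Q_{2j+1}$ and $Y+A+Q_{2j+1}$. So \eqref{pet} gives
\begin{equation}\label{small}
|X'+Y'+Q_1|\le K\sqrt{a_{i+1}}\le\sqrt2\,K\sqrt{|X'||Y'|}.
\end{equation}

For $z\in\Z^s$, let $f(z)^2$ and $g(z)^2$ be the sizes of the fibers of $X'$ and $Y'$ over $z$. Then $\|f\|_2^2=|X'|$ and $\|g\|_2^2=|Y'|$. Let $\theta$ be as in \eqref{split}. We use \eqref{pet}, the inclusion $m\Delta\times\{0\}\subset B$, and \eqref{thin1} with $tm/s=1/2$:
\begin{align*}
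K\|f\|_2^2&\ge\big|X'+(m\Delta\times\{0\})\big|\ge\sum_{z}\max_{u\in m\Delta}f(z-u)^2
=\int_0^\infty\big|\{f^2\ge v\}+m\Delta\big|\,dv\\
&\ge\frac b2\int_{\theta^2}^\infty|\{f^2\ge v\}|\,dv=\frac b2\big(\|f\|_2^2-\|f^{\rm thick}\|_2^2\big).
\end{align*}
As $K\le b/4$, it follows that $\|f^{\rm thick}\|_2^2\ge\frac12|X'|$. In the same way, $\|g^{\rm thick}\|_2^2\ge\frac12|Y'|$.

By (I) applied to the cube $\{0,1\}^D$, the fiber of $X'+Y'+Q_1$ over $z$ has at least $2^D(f\star g)(z)$ elements. Using \eqref{thick1} and Lemma \ref{lem:level} with $Z=\{0\}$, we conclude that
$$
|X'+Y'+Q_1|\ge2^D\|f^{\rm thick}\star g^{\rm thick}\|_1
\ge2^D\,\frac{k^4}2\,\|f^{\rm thick}\|_2\|g^{\rm thick}\|_2\ge\frac b4\sqrt{|X'||Y'|}.
$$
Comparing this with \eqref{small} gives $K\ge b/(4\sqrt2)\ge b/6$. This completes the proof of \eqref{alphaest} and of Theorem \ref{thm:alpha}. \qed

\section{The behavior of the tripling under projective maps}\label{sec:mat}

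It remains to prove Theorem \ref{thm:mat}. We give the counterexample first and then treat the plane.

Both parts use compressions, for which we refer to \cite[Section 2]{GT} and \cite[Section 6]{MRSZ}. The compression $\mathcal C_iX$ of $X\subset\Z^d$ is obtained by replacing the points of $X$ on each line parallel to $e_i$ by the same number of points on that line, with $i$-th coordinates $0,1,2,\dots$. The set $X^*=\mathcal C_d\cdots\mathcal C_1X$ is a down-set of $\Z_{\ge0}^d$ of size $|X|$, and $X^*+Y^*\subset(X+Y)^*$. In particular,
\begin{equation}\label{comp}
|A+B+V|\ge|A^*+B^*+V^*|.
\end{equation}

\noindent{\bf The counterexample.}
Let $d\ge3$ and $N=2^d$, and put
$$V=\{je_i:1\le i\le d,\ 1\le j\le N\},\qquad U=\{0,e_1,\dots,e_{d-1}\}+\Big\{\frac{N!}{j}\,e_d:1\le j\le N\Big\}.$$
So $V$ lies on $d$ concurrent lines and $U$ lies on $d$ parallel lines. The invertible projective map
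$$x\mapsto\frac{(x_1,\dots,x_{d-1},N!)}{x_1+\cdots+x_d}$$
sends $V$ bijectively onto $U$, and it preserves the dimension of every subset.

Taking $A=B=\{0,e_d,\dots,Me_d\}$ and letting $M\to\infty$ gives $\beta(U)\le2d$. The reverse inequality follows from (I), applied to the $2d$ points of $U$ with $j\le2$.

We claim that $\beta(V)=2^d$. Only the lower bound needs proof. The property of having $N$ points on a line parallel to a given coordinate axis is preserved by every $\mathcal C_i$. So the down-set $V^*$ contains $\{0,e_i,\dots,(N-1)e_i\}$ for each $i$. Let $C=A^*+B^*$, which is a down-set, and let $h$ be the largest size of a projection of $C$ onto a coordinate hyperplane. Then
$$
|C+V^*|\ge|C|+(2^d-1)h\ge\sum_{I\subset\{1,\dots,d\}}|\pi_I(C)|=\big|C+\{0,1\}^d\big|\ge2^d\sqrt{|A||B|}.
$$
The equality is the formula for down-sets in \cite[Section 2]{GT}, and the last step is (I). By \eqref{comp}, the claim follows. Since $2^d>2d$, Conjecture \ref{mat} fails in $\Z^d$.

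\medskip

\noindent{\bf The plane.}
We show that
\begin{equation}\label{planar}
\beta(U)=\min\{|U|,2^{\dim U}\}\qquad\text{whenever }\dim U\le2.
\end{equation}
This implies the positive part of the theorem. Indeed, the hypothesis of Conjecture \ref{mat} gives $|U|=|V|$ and $\dim U\ge\dim V$. If $\dim U\le2$, we apply \eqref{planar} to both sets. If $\dim U\ge3$ and $\dim V\le2$, then $\beta(U)\ge4\ge\beta(V)$.

By (I) and the bounds recalled in the introduction, it suffices to prove that $\beta(U)\ge4$ when $U$ consists of four points that span a plane. The value of $\beta$ does not depend on the ambient group \cite[Theorem 4.2]{MRSZ}, so we may work in $\Z^2$. Choose a basis in which two points of $U$ lie on a horizontal line. The rows of $U$ then have sizes $(2,2)$, $(3,1)$ or $(2,1,1)$, in some order. Accordingly, $U^*$ is the square $\{0,1\}^2$, the set $T=\{0,e_1,2e_1,e_2\}$, or the mirror image of $T$. In view of \eqref{comp} and (I), only $T$ remains.

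Given $X\subset\Z^2$, let $r_i(X)$ be the size of its row at height $i$. Replace each nonempty row by the trapezoid
$$\{(x,i+y):0\le y\le1,\ 0\le x\le r_i(X)+1-2y\},$$
and let $\widetilde X\subset\R^2$ be the union of these trapezoids. Its area is $|X|$.

Consider nonempty rows of $A$ and $B$ at heights $i$ and $j$, and let $q=r_i(A)+r_j(B)$. The sum of their trapezoids is
$$\{(x,i+j+y):0\le y\le2,\ 0\le x\le q+2-2y\}.$$
The set $S=A+B+T$ has $r_{i+j}(S)\ge q+1$ and $r_{i+j+1}(S)\ge q-1$, so this sum lies in $\widetilde S$. Hence $\widetilde A+\widetilde B\subset\widetilde S$, and the Brunn--Minkowski inequality \cite{Gar} gives
$$|A+B+T|\ge\big(\sqrt{|A|}+\sqrt{|B|}\big)^2\ge4\sqrt{|A||B|}.$$
This proves \eqref{planar} and Theorem \ref{thm:mat}. \qed

\section{Discussion}

\begin{enumerate}
\item Two further conjectures of \cite{MRSZ} fail as a consequence. The multiplicativity hypothesis \cite[Conjecture 7.1]{MRSZ} predicts that each of the six quantities is multiplicative under Cartesian products. The summands $A\times B$ and $B\times A$ show that $\alpha'(U\times U)\le\alpha(U)^2$ and $\beta'(U\times U)\le\beta(U)^2$. So by Theorems \ref{thm:beta} and \ref{thm:alpha}, neither $\alpha'$ nor $\beta'$ is multiplicative. Also, \eqref{tensor} with $r=1$ and \eqref{upper} refute the functional form of the equality $\beta=\beta''$, conjectured in \cite[Section 8]{MRSZ}.

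\item Conjecture \ref{dt} contains four equalities, and we have disproved three of them. We do not know whether $\alpha'=\alpha''$ always holds. By \eqref{known}, the constant $c$ in Theorem \ref{thm:beta} cannot exceed $1$. Our value is very small, and the best one is unknown.

\item Under the hypothesis of Conjecture \ref{mat} one always has $\beta(V)\le2^{\dim U}\le2^{\beta(U)-1}$. Theorem \ref{thm:mat} shows that an exponential loss is unavoidable. Conjecture \ref{mat} was proposed in \cite{MRSZ} as a route to the log-span conjecture, which states that $\beta(V)=|V|$ if every $j$-dimensional subset of $V$ has at most $2^j$ elements. That route is now closed. The log-span conjecture itself is not contradicted by our examples, which contain many collinear points, and it holds in the plane by \eqref{planar}.
\end{enumerate}

\end{document}
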